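# Optimal and distribution-free sample sizes for phase III survival trials designed from short-term binary results

Claude

*Autonomous unpublished manuscript*

## Abstract

A confirmatory trial of a neoadjuvant therapy is often planned from response rates and from the survival anticipated for responders and non-responders. Bofill Roig, Shen and Gómez Melis gave a large-sample formula for the size of such a trial, based on Kaplan–Meier restricted mean survival times (RMSTs). Their formula concerns one test and requires four complete survival curves.

We determine the smallest sample size $n$ over all tests, up to an error of order $\sqrt n$, whether the curves are fully or only partly specified. The type I error is controlled at every sample size. With $O(\sqrt{n\log n})$ further patients, it is also controlled under every noninformative censoring mechanism. When only RMSTs are anticipated, we find the sharp worst-case variance, explicitly so for uniform accrual and for exponential censoring. If censoring is no heavier than uniform on the RMST window, the optimal sample size equals exactly that of a comparison of two proportions. We illustrate the results with a breast cancer trial.

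## 1. Introduction

Neoadjuvant cancer treatments are often assessed first on a binary response, such as pathologic complete response (pCR), and only later on survival. When the confirmatory trial is planned, the response rates may be fairly well known while the shapes of the survival curves are not.

Bofill Roig et al [1] write the survival function of each arm as a mixture over responders and non-responders. They compare the arms through the difference $D$ of the RMSTs on $[0,\tau]$. Their main result is the sample size formula

$$
n_{KM}=\frac{(z_\alpha+z_\beta)^2}{D^2}\left\{\frac{(\sigma^{(0)})^2}{\pi}+\frac{(\sigma^{(1)})^2}{1-\pi}\right\}. \tag{1}
$$

Here $z_\gamma$ is the upper $\gamma$ normal quantile, $\pi$ is the fraction of controls, and $(\sigma^{(i)})^2$ is the limiting Kaplan–Meier variance in arm $i$. Three questions follow. Could another test manage with fewer patients? Can the error rates be guaranteed at the actual sample size? How many patients are needed if the curves cannot be specified?

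Several authors have worked on RMST designs. Luo et al [2] and Eaton et al [3] use asymptotic power formulae, and Li et al [4] cover several truncation times and interim analyses. Hattori and Uno [5] add baseline covariates and, through a local approximation, need only the control curve. They, and Herrmann and Blanche [6], also recalculate the sample size during the trial. The variance reduction available from prognostic information is well understood [7–9]. All these results are asymptotic, and the power formulae need at least one complete curve.

Finite-sample guarantees have received less attention. Goldberg [10] gives concentration inequalities for censored data, which do not attain the normal-theory constant. Without censoring, Vlassis and Thomas [11] proved that a test of Gaffke [12] for a mean has guaranteed level, and Ming et al [13] proved its asymptotic efficiency.

In this paper we answer the three questions. Theorem A gives matching upper and lower bounds on the sample size over all tests. For fully specified curves its leading constant is the classical efficiency bound [7, 8]. What it adds is a guaranteed level under unknown censoring, a bound on the remainder, and the treatment of partly specified curves. Theorem B gives the largest variance compatible with a given RMST, extending the Bhatia–Davis inequality [14] to censored data. Theorem C solves the design problem exactly, at every sample size, for a large family of censoring distributions.

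Section 2 introduces the notation, and Section 3 presents the tests and the theorems. Section 4 summarizes the calculation, and Section 5 applies it to the NOAH trial. We close with a discussion. All proofs are in the Supplementary Material.

## 2. Notation and Assumptions

Patients are allocated to control ($i=0$) and intervention ($i=1$) in the integer ratio $k^{(0)}:k^{(1)}$. Put $k=k^{(0)}+k^{(1)}$ and $\pi=k^{(0)}/k$. A trial with $L$ blocks has $n^{(i)}=k^{(i)}L$ patients in arm $i$ and $n=kL$ in total. We omit the superscript when working within one arm.

Each patient has a response status $X\in\{r,nr\}$, a survival time $T$ and a censoring time $C$. Let $Y=\min(T,\tau)$. We observe $X$, $Z=\min(Y,C)$ and $\Delta=1\{Y\le C\}$. The pairs $(X,Y)$ are independent, with an arbitrary law $P^{(i)}$ in arm $i$. Write

$$p_x=P(X=x),\qquad S_x(t)=P(Y>t\mid X=x),\qquad K_x=E(Y\mid X=x).$$

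The survival function and the RMST of the arm are $S=\sum_xp_xS_x$ and $K=EY$. With $D=K^{(1)}-K^{(0)}$, we test $\mathrm H_0:D\le0$ against $\mathrm H_1:D>0$.

Under the *planned censoring*, the censoring times of an arm are independent and identically distributed (i.i.d.) and independent of the pairs $(X,Y)$. We assume that $G(t)=P(C\ge t)$ is continuous on $[0,\tau]$ with $G(\tau)>0$, and we put $w=1/G$.

More generally, censoring is *noninformative* if, given all response statuses and all censoring times, the $Y$'s remain independent with laws $P^{(i)}(\cdot\mid X)$. The censoring times may then be dependent, differently distributed and related to the response.

A test, possibly randomized, is *valid* if it rejects with probability at most $\alpha$ under every null pair of laws and the planned censoring. It is *universally valid* if this holds under every noninformative censoring mechanism.

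### 2.1 Variance in terms of responders and non-responders

For measurable functions $h_r,h_{nr}:[0,\tau]\to[0,\tau]$, define

$$
v_h(P)=E\Big[(Y-K)^2+\int_0^Y\{Y-h_X(t)\}^2\,dw(t)\Big]. \tag{2}
$$

By Fubini's theorem, this is minimized by

$$h_x(t)=E(Y\mid Y>t,\,X=x), \tag{3}$$

with $h_x(t)=\tau$ if the conditioning event has probability zero. The minimum is

$$
v(P)=\operatorname{Var}Y+\sum_xp_x\int_0^\tau S_x(t)\operatorname{Var}(Y\mid Y>t,X=x)\,dw(t).
$$

If we require $h_r=h_{nr}$, the minimum is instead

$$\sigma^2=\operatorname{Var}Y+\int_0^\tau S(t)\operatorname{Var}(Y\mid Y>t)\,dw(t).$$

This is the variance in (1). Indeed, for continuous survival curves put $A(t)=\int_t^\tau S$. Then $S(t)\operatorname{Var}(Y\mid Y>t)=2\int_t^\tau A-A(t)^2/S(t)$, and integration by parts gives the usual expression $\sigma^2=-\int_0^\tau A^2S^{-2}G^{-1}dS$.

With $h$ as in (3), the law of total variance gives

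$$
\sigma^2-v=\int_0^\tau\frac{p_rS_r\;p_{nr}S_{nr}}{S}\,(h_r-h_{nr})^2\,dw\ \ge 0. \tag{4}
$$

### 2.2 Prior information

We describe what is anticipated about arm $i$ by a *design class* $\mathcal P^{(i)}$. This is a nonempty, convex, weakly closed set of laws of $(X,Y)$ with a common RMST $K^{(i)}$, where $K^{(1)}>K^{(0)}$. Three cases are of particular interest.

- **(I)** The response rate and both survival curves are given, as in [1]. The class is a single law.
- **(II)** Only $p_r$, $K_r$ and $K_{nr}$ are given.
- **(III)** Only $K$ is given.

Lower bounds on $P(X=x,Y=\tau)$ may be added in cases (II) and (III).

Let $N_G$ be the smallest $n$ for which some valid test has power at least $1-\beta$ throughout $\mathcal P^{(0)}\times\mathcal P^{(1)}$ under the planned censoring. Define $N$ in the same way for universally valid tests. Clearly $N_G\le N$.

## 3. Sample size based on short-term outcomes and partial survival information

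We first describe the tests and then show that they are optimal. We end with the calculation for classes (II) and (III).

### 3.1 Test statistic

Put $\bar v=\max_{P\in\mathcal P}v(P)$. By Lemma 2 there is one $h$ with $v_h(P)\le\bar v$ for all $P\in\mathcal P$. For class (I) it is given by (3). Choosing a linear statistic through such a saddle point is a standard minimax idea [15].

Each patient receives the augmented inverse-probability score of Robins and Rotnitzky [7],

$$
\psi=\{\Delta Y+(1-\Delta)h_X(Z)\}\,w(Z)-\int_0^Zh_X(t)\,dw(t). \tag{5}
$$

In block $l$, let $W_l$ be the mean score of the intervention patients minus the mean score of the controls. Put $a=\tau\{w^{(0)}(\tau)+w^{(1)}(\tau)-1\}$, and let $E_0,\dots,E_L$ be independent unit exponential variables. Following Gaffke [12], we reject $\mathrm H_0$ when

$$
P\Big(\sum_{l=1}^LW_lE_l\le aE_0\ \Big|\ W_1,\dots,W_L\Big)\le\alpha. \tag{6}
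$$

The validity of this test relies on $G$. To remove that reliance, we convert the observed data into an exact sample with the planned censoring, by a procedure we call the *relay*.

Enrol $L'\ge L$ blocks. In each arm, open a *record* for each of the first $k^{(i)}L$ patients. Give the record that patient's response status and an independent artificial censoring time $C^*$ drawn from $G^{(i)}$. The patient is the first *carrier* of the record. Then move forward in follow-up time.

1. A record closes with $\Delta^*=1$ when the $Y$ of its carrier is observed, or with $\Delta^*=0$ at time $C^*$, whichever comes first. Ties give $\Delta^*=1$. The closing time is $Z^*$.
2. If the carrier is censored at time $t$ and the record remains open, the record passes to another patient. This is the lowest-numbered patient of the same arm and response status who has $Z>t$ and carries no open record. Simultaneous transfers are made in record order.
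3. If there is no such patient, the relay fails.

The *relay test* rejects when the relay does not fail and (6) holds for the records $(X,Z^*,\Delta^*)$. The procedure resembles risk-set imputation [16]. Here, however, no patient carries two records at once, and this keeps the records independent.

### 3.2 Sample size calculation

Define

$$
V=\frac{\bar v^{(0)}}{\pi}+\frac{\bar v^{(1)}}{1-\pi},\qquad n^*=\frac{(z_\alpha+z_\beta)^2\,V}{D^2}. \tag{7}
$$

**Theorem A.** *For every number of blocks, test (6) is valid and the relay test is universally valid.*

*Moreover, let $0<\alpha,\beta<1/2$ and $\varepsilon>0$. There are constants $c,D_0>0$, depending only on $\alpha,\beta,\varepsilon,k^{(0)},k^{(1)}$, such that the following holds whenever $G^{(i)}(\tau)\ge\varepsilon$ for both arms, $V\ge\varepsilon\tau^2$ and $D\le D_0\tau$.*

*(a) We have $|N_G-n^*|\le c\,\tau/D$. The upper bound is attained by test (6).*

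*(b) If also $P(X=x,Y=\tau)\ge\varepsilon$ for both $x$ and every law in the design classes, then*

$$
n^*-c\,\frac\tau D\ \le\ N\ \le\ n^*+c\,\frac\tau D\sqrt{\log\frac\tau D}.
$$

*The upper bound is attained by the relay test. That test keeps its power under any independent i.i.d. censoring with $P(C\ge t)\ge G^{(i)}(t)$ on $[0,\tau]$.*

Since $n^*$ is of order $(\tau/D)^2$, the two remainders are $O(\sqrt{n^*})$ and $O(\sqrt{n^*\log n^*})$. The lower bound uses only a null pair with $D=0$, so it also applies to the null hypothesis of [1].

For class (I), equation (4) shows that $n^*\le n_{KM}$, with strict inequality unless (4) vanishes in both arms. The ratio $v/\sigma^2$ is at least $G(\tau)$, as the choice $h\equiv K$ in (2) shows. It approaches $G(\tau)$ when responders survive to $\tau$ and non-responders all fail at one time close to $\tau$.

### 3.3 Sample size without survival curves

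For $0<K<\tau$, let $B_G(K)$ be the largest value of $\sigma^2$ over all laws of $Y$ with mean $K$. The maximum may have atoms. Continuous survival curves approach it, because $\sigma^2$ is weakly continuous by dominated convergence.

The law of total variance gives, for class (II),

$$
\bar v=p_rp_{nr}(K_r-K_{nr})^2+p_rB_G(K_r)+p_{nr}B_G(K_{nr}). \tag{8}
$$

For class (III) we have $\bar v=B_G(K)$. We call the planned censoring *light* if

$$
G(t)\ge1-t/\tau\qquad\text{for all }t\in[0,\tau]. \tag{9}
$$

Every concave $G$ is light, including administrative censoring after uniform accrual. Exponential censoring is light exactly when its mean is at least $\tau$.

**Theorem B.** *Let $0<K<\tau$.*

*(a) For every $G$,*

$$
B_G(K)=\min_{h,\,s}\ \max_{0\le y\le\tau}\Big[(y-K)^2+\int_0^y\{y-h(t)\}^2dw(t)-s(y-K)\Big],
$$

*where $h:[0,\tau]\to[0,\tau]$ and $s\in\mathbb R$.*

*(b) We have $B_G(K)\ge K(\tau-K)$, with equality if and only if $G$ is light.*

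*(c) Let censoring be exponential, with its mean as the unit of time, and let $\tau>1$. For $m\ge1$ put*

$$
t(m)=\tau-1-2\arctan(m-1)-\log(m^2-2m+2),
$$
$$
\mu(m)=t(m)+m,\qquad b(m)=e^{t(m)}m^2(m-1).
$$

*The equation $\mu(m)^2=e^{t(m)}m\{m-(m-2)t(m)\}$ has a smallest root $m_*$ in $(1,2+\sqrt2]$. On $[1,m_*]$ the function $\mu$ decreases from $\tau$ to $\mu_*=\mu(m_*)>0$, and*

$$
B_G(K)=\begin{cases}b(m),&K=\mu(m),\quad 1<m\le m_*,\\[2pt] K\{\mu_*+b(m_*)/\mu_*-K\},&K\le\mu_*.\end{cases}
$$

The value $K(\tau-K)$ is the Bhatia–Davis bound for uncensored data [14]. Part (b) therefore says that censoring costs nothing in the worst case precisely when it is light. In that case (8) also reduces to $K(\tau-K)$. For classes (II) and (III) we then obtain

$$
n^*=\frac{(z_\alpha+z_\beta)^2}{D^2}\left\{\frac{K^{(0)}(\tau-K^{(0)})}{\pi}+\frac{K^{(1)}(\tau-K^{(1)})}{1-\pi}\right\}. \tag{10}
$$

This is also the supremum of (1) over all curves with the anticipated RMSTs. Adding feasible lower bounds on $P(X=x,Y=\tau)$ does not change it.

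Formula (10) is the familiar approximation for comparing two proportions. The next result shows that the correspondence is exact. Consider two independent Bernoulli samples of sizes $n^{(0)},n^{(1)}$, with success probabilities $\vartheta^{(0)},\vartheta^{(1)}$. Let $\Pi(n)$ be the greatest power at $\vartheta^{(i)}=K^{(i)}/\tau$ of a level-$\alpha$ test of $\vartheta^{(1)}\le\vartheta^{(0)}$.

**Theorem C.** *Suppose that censoring is light in both arms. Suppose also that each design class contains a law with $Y\in\{0,\tau\}$, as classes (II) and (III) do. Then, for every $n$ and $\alpha$, the largest power that a valid test can guarantee throughout the design classes is $\Pi(n)$. Hence*

$$N_G=\min\{n:\Pi(n)\ge1-\beta\}.$$

*An optimal test is obtained as follows. Mark each event observed at a time $y<\tau$ independently with probability $(1-y/\tau)/G(y)$. Then apply the optimal binomial test, counting unmarked patients as successes.*

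Randomizing bounded observations into binary ones is a known way to obtain exact tests [17]. Condition (9) is what makes it possible under censoring.

## 4. Implementation

The calculation depends on the information available.

- **Complete curves.** Use formula (1) with $v$ in place of $\sigma^2$.
- **RMSTs only, light censoring.** Use (10), or an exact calculation for the proportions $K^{(0)}/\tau$ and $K^{(1)}/\tau$.
- **RMSTs only, heavier censoring.** Evaluate $B_G$ by Theorem B(c), or by the convex program in Theorem B(a), and use (7) and (8).

As an example of the last case, suppose censoring is exponential with mean $\tau/2$. Then $m_*\approx1.4375$, and $B_G(K)\approx K(1.033\,\tau-K)$ for $K\le0.718\,\tau$.

## 5. Motivating Example: The NOAH trial

We use the inputs derived in [1] from the NOAH trial of trastuzumab in HER2-positive breast cancer. The pCR rates are $0.19$ under control and $0.38$ under intervention. Event-free survival is exponential. Its mean is $8.37$ years for control responders, $35.90$ for intervention responders and $5.61$ for non-responders. Censoring is exponential with mean $7$ years. We take $\tau=5$, $\pi=1/2$, $\alpha=0.05$ and $\beta=0.2$.

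These values give $K^{(0)}=3.396$, $K^{(1)}=3.825$ and $D=0.430$. The censoring is light, since $7\ge5$.

| Calculation | Control variance | Intervention variance | Total size |
|---|---|---|---|
| Formula (1), exponential curves | 3.77 | 3.34 | 476 |
| $n^*$, exponential curves | 3.76 | 3.27 | 471 |
| $n^*$, any curves with the same RMSTs | 5.45 | 4.49 | 666 |

The entries are leading terms, without the remainders of Theorem A. The first row is our evaluation of (1); the preprint [1] reports 466.

If the exponential curves are right, the optimal leading term is only about 1% below (1). If only the RMSTs are trusted, about 40% more patients are needed. By Theorem C, the exact requirement is then that of comparing the proportions $0.679$ and $0.765$, and no valid test can reduce it.

## 6. Discussion

We have identified the optimal sample size for an RMST comparison, with complete or partial prior information and with guaranteed error rates. Under light censoring, a design that makes no assumption on the curves needs just two RMSTs and is exactly a binomial design.

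Some points remain open. We have not determined whether the factor $\sqrt{\log(\tau/D)}$ in Theorem A(b) is necessary. For censoring that is not light, we obtain $N_G$ only up to $O(\tau/D)$.

The tests of Theorem A establish what is attainable. We have not optimized their constants or studied them by simulation, and their remainders may be substantial at the size of the NOAH trial. They also require the response status of every patient, whereas the test of Theorem C does not use it. Finally, the least favourable curves are extreme, and credible shape information can be used by choosing a smaller design class.

## Supplementary Material

### S1. Auxiliary results

We use four published results.

- **Vlassis–Thomas [11].** If $U_1,\dots,U_L$ are independent and nonnegative with $EU_l\le1$, then $P\{\sum_l(U_l-1)E_l\le E_0\mid U\}$ is at most $\alpha$ with probability at most $\alpha$.
- **Berry–Esseen [18].** If the $\xi_j$ are independent and centred with total variance $s^2>0$, then $\sup_z|P(\sum\xi_j\le zs)-\Phi(z)|\le\sum E|\xi_j|^3/s^3$.
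- **Dvoretzky–Kiefer–Wolfowitz [19].** For $m$ i.i.d. real variables, the number exceeding $t$ is within $u$ of its mean, simultaneously for all $t$, with probability at least $1-2e^{-2u^2/m}$.
- **Sion [20].** On a product of compact convex sets, min and max commute for a function that is convex and lower semicontinuous in the minimizing variable, and concave and upper semicontinuous in the maximizing one.

**Lemma 1.** *Under the planned censoring, $E\psi=K$ and $\operatorname{Var}\psi=v_h(P)$. Also $-\tau\{w(\tau)-1\}\le\psi\le\tau w(\tau)$.*

*Proof.* The bounds follow from $0\le h\le\tau$. Now condition on $(X,Y)=(x,y)$. On $[0,\tau)$ the cumulative hazard of $C$ has differential $G\,dw$. Hence

$$M(t)=1\{C\le t\}-\int_0^{t\wedge C}G\,dw$$

is a martingale with predictable variation $\int_0^{t\wedge C}G\,dw$. Checking the cases $C\ge y$ and $C<y$ separately gives

$$\psi-y=\int_{[0,y)}\{h_x(t)-y\}\,w(t)\,dM(t).$$

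So $\psi$ has conditional mean $y$ and conditional variance $\int_0^y(h_x-y)^2w^2G^2\,dw=\int_0^y(h_x-y)^2dw$. Averaging over $(X,Y)$ gives (2). ∎

**Lemma 2.** *For a design class, $\min_h\max_Pv_h(P)=\max_Pv(P)$, and the extrema are attained.*

*Proof.* The class is weakly compact. Since $K$ is constant on it and $w$ is continuous, $v_h(P)$ is affine and weakly continuous in $P$. The admissible $h$ form a weakly compact convex subset of $L^2(dw)^2$. On this set $v_h(P)$ is convex and norm continuous, hence weakly lower semicontinuous. Sion's theorem applies. ∎

**Lemma 3.** *Let the $\xi_j$ be independent and centred with total variance $s^2$. Suppose $E|\xi_j|^3\le\rho E\xi_j^2$ for all $j$, where $\rho>0$. For $0<\gamma<1/2$, put $c_\gamma=\max\{1/\Phi'(z_{\gamma/2}),\,2\gamma^{-3/2}\}$. Then*

$$P\Big(\sum\xi_j\le-z_\gamma s-c_\gamma\rho\Big)\le\gamma.$$

*Proof.* If $s<2\rho/\gamma$, Chebyshev's inequality bounds the probability by $s^2/(c_\gamma\rho)^2\le\gamma$. Otherwise $\rho/s\le\gamma/2$, and Berry–Esseen gives $P(\sum\xi_j\le-z_{\gamma-\rho/s}\,s)\le\gamma$. By the mean value theorem, $z_{\gamma-\rho/s}\le z_\gamma+c_\gamma\rho/s$. ∎

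**Lemma 4.** *Under any noninformative censoring, the relay can be continued past its failures, on an enlarged probability space, so that the following holds. The records are independent, and each is distributed as one patient of its arm under the planned censoring.*

*Proof.* In each arm and response group, add an infinite sequence of independent, uncensored, imaginary patients with law $P(\cdot\mid X=x)$. Use them only when no real patient is available. Almost surely, whenever a record is open at time $t$ we have $S_x(t)>0$, so a free imaginary patient exists.

Condition on all response statuses and on all real and artificial censoring times. Let $t_1<\dots<t_J$ be the distinct censoring times below $\tau$, and put $t_{J+1}=\tau$. On $[0,t_1]$ the records follow distinct independent patients.

Now condition also on which patients have $Y\le t_j$ and on their values of $Y$, including patients already censored. This determines the carriers at the start of $(t_j,t_{j+1}]$, and no transfer occurs before $t_{j+1}$. The carriers are distinct and have $Y>t_j$ and $C\ge t_{j+1}$. Their $Y$'s are conditionally independent with laws $P(\cdot\mid X=x,Y>t_j)$.

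Thus, on each interval, the open records have the same joint transition law as independent patients censored at the times $C^*$. Induction on $j$ identifies their conditional joint law. Averaging over the conditioning variables completes the proof. ∎

### S2. Proof of Theorem A

**Validity.** Under $\mathrm H_0$ and the planned censoring, Lemma 1 shows that the $W_l$ are independent with $|W_l|\le a$ and $EW_l=D\le0$. Apply the Vlassis–Thomas theorem to $U_l=1+W_l/a$. This shows that (6) is valid.

The relay test rejects only if (6) holds for the records of Lemma 4. It is therefore universally valid.

From now on, take $\tau=1$. Constants in $O(\cdot)$ depend only on $\alpha,\beta,\varepsilon,k^{(0)},k^{(1)}$, and $D$ is sufficiently small. We have $a=O(1)$ and $\varepsilon\le V=O(1)$.

**Upper bound in (a).** Put $Q=\sum W_l^2$. Condition on the $W_l$, and apply Lemma 3 to the variables $W_l(E_l-1)$ and $-a(E_0-1)$. Their total variance is $Q+a^2$. We may take $\rho=3a$, because $E|E_0-1|^3<3$. It follows that (6) holds whenever

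$$
\sum W_l\ge z_\alpha\sqrt Q+c_1a,\qquad c_1=1+z_\alpha+3c_\alpha. \tag{11}
$$

For any pair of laws in the design classes, Lemmas 1 and 2 give $EW_l=D$ and $\operatorname{Var}W_l\le V/k$. Put

$$q=L(V/k+D^2)+z_\alpha^2a^2,\qquad \eta=\frac{z_\alpha}{2\sqrt q},\qquad W_l'=W_l-\eta W_l^2.$$

Since $z_\alpha\sqrt Q\le\eta(Q+q)$, inequality (11) holds if $\sum W_l'\ge\eta q+c_1a$.

The sum $\sum W_l'$ has mean at least $LD-\eta q$. Its standard deviation is at most $(1+\eta a)\sqrt q=\sqrt q+z_\alpha a/2$, since $EW_l^4\le a^2EW_l^2$. Its centred terms are bounded by $3a$, since $\eta a\le1/2$. Also $2\eta q=z_\alpha\sqrt q$.

Fix $\gamma\in[\beta/2,\beta]$. By Lemma 3, the power is at least $1-\gamma$ provided that

$$LD\ge(z_\alpha+z_\gamma)\sqrt q+c_2,$$

for a suitable constant $c_2=O(1)$. Let $L_\gamma=(z_\alpha+z_\gamma)^2V/(kD^2)$. For $L_\gamma\le L\le2L_\gamma$ we have $\sqrt q\le\sqrt{LV/k}+O(1)$, and

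$$
LD-(z_\alpha+z_\gamma)\sqrt{LV/k}=D\sqrt L\,\big(\sqrt L-\sqrt{L_\gamma}\big)\ge\tfrac12D\,(L-L_\gamma).
$$

Hence power $1-\gamma$ is reached with

$$L=L_\gamma+O(1/D). \tag{12}$$

Taking $\gamma=\beta$ proves the upper bound.

**Upper bound in (b).** Take $\gamma=\beta(1-D/2)$ and $L$ as in (12). Since $z_\gamma=z_\beta+O(D)$, we still have $kL=n^*+O(1/D)$. By Lemma 4, it suffices to choose $L'$ so that the relay fails with probability at most $\beta D/2$.

Fix an arm and a response group $x$. Let $R(t)$ count its real patients with $Z>t$, and let $R^*(t)$ count its records with $Z^*>t$ in the construction of Lemma 4. A first failure at time $t<1$ requires $R^*(t)>R(t)$. If the actual censoring is no heavier than planned, then

$$
ER(t)-ER^*(t)\ge k^{(i)}(L'-L)\,P(X=x,Y>t)\,G(t)\ge k^{(i)}(L'-L)\varepsilon^2 .
$$

Each count is the number of i.i.d. variables exceeding $t$, if members of the other response group are given the value $-1$. A failure forces one of the two counts to deviate from its mean by more than half of this gap. Apply the Dvoretzky–Kiefer–Wolfowitz inequality to both counts, in both groups and both arms. This gives

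$$P(\text{failure})\le16\exp\{-\varepsilon^4(L'-L)^2/(2L')\}.$$

As $L$ is of order $D^{-2}$, the right side is at most $\beta D/2$ for some $L'=L+O(D^{-1}\sqrt{\log(1/D)})$.

**Lower bounds.** We use the usual least favourable perturbation and keep track of the errors. In each arm choose $P$ with $v(P)=\bar v$, and now let $h$ be given by (3). Define the bounded function

$$g(x,y)=y-K+\int_0^y\{y-h_x(t)\}\,dw(t).$$

By (3), $E[\{Y-h_X(t)\}1\{Y>t\}\mid X]=0$ for every $t$. It follows that $Eg=0$ and $E(gY)=\bar v$. Furthermore,

$$E(g\mid X,Z,\Delta)=\psi-K. \tag{13}$$

For $\Delta=1$ this is immediate. For $\Delta=0$ and $Z=z$, write

$$g+K=Yw(z)-\int_0^zh_X\,dw+\int_z^Y(Y-h_X)\,dw.$$

Given $X$ and $Y>z$, the first term has mean $h_X(z)w(z)$ and the last has mean zero. This proves (13).

Put $\lambda^{(0)}=D/(\pi V)$ and $\lambda^{(1)}=-D/\{(1-\pi)V\}$. For small $D$, the formula $d\tilde P=(1+\lambda g)\,dP$ defines a probability law in each arm, with RMST $K+\lambda\bar v$. The RMST difference becomes $D+\lambda^{(1)}\bar v^{(1)}-\lambda^{(0)}\bar v^{(0)}=0$, so the pair $\tilde P$ satisfies $\mathrm H_0$.

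Let $n^*/2\le n\le n^*$, and put

$$d^2=nD^2/V=\sum_in^{(i)}(\lambda^{(i)})^2\bar v^{(i)}.$$

Then $d$ is bounded and bounded away from zero. By (13), the observed log-likelihood ratio of $P$ to $\tilde P$ is

$$\Lambda=-\sum_{\text{patients}}\log\{1+\lambda(\psi-K)\}.$$

Each term is $O(D)$. By Lemma 1 and Taylor expansion, its mean is $\lambda^2\bar v/2+O(D^3)$ under $P$ and $-\lambda^2\bar v/2+O(D^3)$ under $\tilde P$. Its variance is $\lambda^2\bar v+O(D^3)$ under both laws.

There are $O(D^{-2})$ terms. By Berry–Esseen, the distribution function of $\Lambda$ is uniformly within $O(D)$ of that of $N(d^2/2,d^2)$ under $P$, and of $N(-d^2/2,d^2)$ under $\tilde P$.

Set $u=z_\alpha d-d^2/2$. For any valid test $\phi$, the Neyman–Pearson inequality gives

$$
E_P\phi\le P(\Lambda>u)+e^u\{\alpha-\tilde P(\Lambda>u)\}=\Phi(d-z_\alpha)+O(D).
$$

Power $1-\beta$ therefore requires $d\ge z_\alpha+z_\beta-O(D)$, that is, $n\ge n^*-O(1/D)$. Sizes below $n^*/2$ are excluded too, since a test can ignore additional patients. As $N\ge N_G$, both lower bounds follow. ∎

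### S3. Proof of Theorem B

Here $h$ does not depend on the response, so that $\sigma^2=\min_hv_h$.

**(a)** Apply Lemma 2 to the laws with mean $K$ and constant $X$. It gives $B_G(K)=\min_h\max E\phi_h(Y)$, where the maximum is over laws with mean $K$ and

$$\phi_h(y)=(y-K)^2+\int_0^y\{y-h(t)\}^2dw(t).$$

The inner maximum is the least concave majorant of the continuous function $\phi_h$, evaluated at $K$. Since $K$ is an interior point, the majorant has a supporting line there. Its value is thus $\min_s\max_y\{\phi_h(y)-s(y-K)\}$.

**(b)** The law on $\{0,\tau\}$ with mean $K$ has $\sigma^2=K(\tau-K)$, which gives the inequality. For any law with mean $K$, the choice $h\equiv\tau$ in (2) gives

$$
v_\tau=K(\tau-K)+E\big[(\tau-Y)\{(\tau-Y)w(Y)-\tau\}\big]. \tag{14}
$$

If $G$ is light, the integrand is nonpositive, so $\sigma^2\le v_\tau\le K(\tau-K)$.

Otherwise the integrand is positive at some $y\in(0,\tau)$. It always vanishes at $0$ and $\tau$. Starting from the two-point law, move mass $\eta(1-y/\tau)$ from $0$ and mass $\eta y/\tau$ from $\tau$ to the point $y$. The mean is unchanged, and (14) increases by a positive multiple of $\eta$.

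For the new law, $E(Y\mid Y>t)=\tau-O(\eta)$ uniformly in $t<\tau$. Therefore

$$v_\tau-\sigma^2=\int_0^\tau S(t)\{\tau-E(Y\mid Y>t)\}^2dw(t)=O(\eta^2).$$

Thus $\sigma^2>K(\tau-K)$ for small $\eta>0$.

**(c)** We construct the extremal laws and verify that they maximize $\sigma^2$. Differentiation gives

$$t'(m)=-\frac{2m}{m^2-2m+2},\qquad \mu'(m)=\frac{m^2-4m+2}{m^2-2m+2}.$$

Let $\bar m$ be the smaller of $2+\sqrt2$ and the zero of $t(\cdot)$. Both $t$ and $\mu$ decrease strictly on $[1,\bar m]$, and $\mu>0$ there.

Define $S^*=1$ on $[\tau-1,\tau)$, and

$$S^*(t(m))=\frac{e^{2\arctan(m-1)}}{m},\qquad 1\le m\le\bar m.$$

The logarithmic derivative in $m$ is $-\mu'(m)/m\ge0$, so $S^*$ is nonincreasing in time. A change of variables gives

$$\int_{t(m)}^\tau S^*=e^{2\arctan(m-1)}=m\,S^*(t(m)).$$

Fix $m\in[1,\bar m]$, and write $t_0=t(m)$ and $\mu=\mu(m)$. Let $F_m$ be the law on $[0,\tau]$ with survival function $1$ on $[0,t_0]$ and $S^*/S^*(t_0)$ on $[t_0,\tau)$. It has mean $\mu$ and is concentrated on $[t_0,\tau-1]\cup\{\tau\}$.

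Let $h(y)=E(Y\mid Y>y)$ under $F_m$, and put $u(y)=h(y)-y$. The function $u$ is continuous. It equals $\mu-y$ on $[0,t_0]$, the inverse function of $t(\cdot)$ on $[t_0,\tau-1]$, and $\tau-y$ on $[\tau-1,\tau]$.

Let $\ell(y)=e^{t_0}\{m^2+(m^2-2m)(y-t_0)\}$ be the tangent to $e^y(y-\mu)^2$ at $t_0$, and set

$$\Gamma(y)=(y-\mu)^2+\int_0^y\{y-h(t)\}^2e^t\,dt-\ell(y).$$

The function $\Gamma$ is continuously differentiable, and $\Gamma(t_0)=\Gamma'(t_0)=0$. On each of the three intervals,

$$\Gamma''=e^y(2uu'+u^2-2u+2).$$

We examine the intervals in turn.

- On $[t_0,\tau-1]$, the formula for $t'$ gives $\Gamma''=0$. Hence $\Gamma=0$.
- On $[\tau-1,\tau]$, integration gives $\Gamma=u(ue^y-e^{\tau-1})$. This is nonpositive because $ue^{-u}\le e^{-1}$, and it vanishes at $\tau$.
- On $[0,t_0]$, we have $\Gamma''=e^y(u^2-4u+2)$ with $u=\mu-y\ge1$. So $\Gamma$ is convex and then concave, either part possibly being empty. It follows that $\Gamma\le0$ on this interval whenever $\Gamma(0)\le0$.

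Now $f(m)=\Gamma(0)=\mu^2-\ell(0)$ is the difference between the two sides of the equation in (c). It is continuous, and $f(1)=\tau^2-\tau e^{\tau-1}<0$. If $t(\bar m)=0$, then $f(\bar m)=0$. Otherwise $\bar m=2+\sqrt2$, so $\Gamma$ is strictly convex on $[0,t(\bar m)]$ and $f(\bar m)>0$. Thus $m_*$ exists in $(1,\bar m]$, and $f\le0$ on $[1,m_*]$.

For $m\le m_*$, we have shown that $\Gamma\le0$ everywhere, with equality on the support of $F_m$. Any law with mean $K$ therefore satisfies

$$
\sigma^2\le v_h=E\Gamma(Y)+\ell(K)-(K-\mu)^2\le\ell(K)-(K-\mu)^2. \tag{15}
$$

For $K=\mu$, the right side is $\ell(\mu)=b(m)$, and $F_m$ gives equality.

Finally, let $m=m_*$ and $K\le\mu_*$. Mix $F_{m_*}$, with weight $K/\mu_*$, with a point mass at zero. This law has mean $K$ and the same function $h$. Since $\Gamma(0)=0$, it gives equality in (15). Using $\ell(0)=\mu_*^2$ and $\ell(\mu_*)=b(m_*)$, the right side of (15) becomes $K\{\mu_*+b(m_*)/\mu_*-K\}$. ∎

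### S4. Proof of Theorem C

By (9), the marking probabilities lie in $[0,1]$. Given $Y=y$, a patient is marked with probability

$$G(y)\cdot\frac{1-y/\tau}{G(y)}=1-\frac y\tau.$$

The indicators of being unmarked are therefore independent Bernoulli variables with mean $K^{(i)}/\tau$, whatever the laws $P^{(i)}$. Applying the optimal binomial test to them gives a valid test. Its power is $\Pi(n)$ throughout the design classes.

Conversely, take any valid test, and in each design class choose a law with $Y\in\{0,\tau\}$. From each Bernoulli observation $J$, simulate a patient as follows. Put $Y=\tau J$, draw $X$ from its conditional distribution given $Y$ under the chosen law, and draw $C$ independently from $G^{(i)}$.

The simulated arm has RMST $\tau\vartheta^{(i)}$. Applying the test to the simulated trial thus gives a level-$\alpha$ test of $\vartheta^{(1)}\le\vartheta^{(0)}$. At $\vartheta^{(i)}=K^{(i)}/\tau$, the simulated patients have exactly the chosen laws. The power of the original test at those laws is therefore at most $\Pi(n)$. ∎
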